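\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cut}{\mathcal C}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\zt}{\zeta}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rea}{Re}

\begin{document}

\title[Random polyhedra in strongly $\C$-convex domains]{A Short Proof of the Volume Asymptotics for Random Polyhedra in Strongly $\C$-Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athreya, Gupta and Yogeshwaran found the asymptotic volume missed by a random polyhedron generated by Poisson or binomial points on the boundary of a strongly $\C$-convex domain. We give a short proof of their theorem, under weaker hypotheses. It rests on the fact that a point of the domain is at least as far from every complex tangent hyperplane as it is from the boundary. No normal form, curvature computation or estimate of the volume of a cut is needed. By a separate argument we also recover their variance bounds and central limit theorem, and obtain the exact order of the variance for both point processes.
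\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth, positively curved convex body in $\R^d$ can be approximated by polytopes built on $n$ boundary points with a volume error of order $n^{-2/(d-1)}$. This holds whether the points are chosen optimally or at random; see Gruber \cite{Gr}, Reitzner \cite{Re}, and B\"or\"oczky and Reitzner \cite{BR}. Gupta \cite{Gu} took up the corresponding deterministic problem in several complex variables.

The random problem in $\C^d$ was introduced by Athreya, Gupta and Yogeshwaran \cite{AGY}. They sample about $n$ points $w$ on the boundary $bD$ of a strongly $\C$-convex domain $D$. At each point they remove from $D$ a tube of radius $g(w)\de_n$ around the complex tangent hyperplane, where $\de_n=(\log n/n)^{1/d}$. Their main theorem says that the volume error, divided by $\de_n$, converges in probability to $\int_{bD}g\,d\sigma$. This limit involves neither the curvature of $bD$ nor the sampling density. The purpose of this article is to give a proof that computes with neither.

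\subsubsection*{\bf Organization of the paper.}
Section~\ref{S:results} describes the model and states the results. Section~\ref{S:geom} contains the geometry, and Section~\ref{S:proofs} the probability. \emph{The whole proof of the main theorem consists of Lemma~\ref{L:basic} and Section~\ref{SS:main}.} The rest of those two sections, and the appendix, serve only the variance and the central limit theorem.

\subsubsection*{\bf Convention on constants.}
Positive constants $c,C$ may depend on the fixed data of the model, but never on $n$ or on the points being considered. They need not be the same at each occurrence. We write $a\asymp b$ for $cb\le a\le Cb$.

\subsection{Context and contribution}

\subsubsection*{\bf The earlier proof.}
The part of $D$ removed by one tube is called a \emph{cut}. In \cite{AGY}, each cut is replaced by a union of normal segments, and the volume of the resulting set is computed by Roccaforte's tube formula. This calls for estimates of the depth of a cut, of the replacement error, and of the area of the set of boundary points whose cuts reach a given point. These are derived from a local normal form and from explicit integrals on quadric model domains \cite[Theorems 3.7 and 3.10, Corollary 3.12, Appendices B and C]{AGY}. We know of no other proof. All comparisons and statement numbers refer to the arXiv version of \cite{AGY}.

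\subsubsection*{\bf Overview of the proof.}
We ask only whether one given point is removed. Let it lie at depth $t\de_n$ below $\zt\in bD$. If $t>g(\zt)$, it is not removed, because the complex tangent hyperplanes stay outside $D$. If $t<g(\zt)$, the triangle inequality shows that any sample point in a certain set of area at least $c\de_n^d$ removes it, and such a sample point exists with high probability. Integration over $\zt$ and $t$ finishes the proof.

\subsubsection*{\bf Sources of the ideas.}
The model, the cuts, the visibility regions, and the use of void probabilities with dominated convergence come from \cite{AGY}. Computing moments of the volume of a random set one point at a time goes back to Robbins \cite{Ro}. The box shape of boundary caps, and the quasimetric inequality behind Lemma~\ref{L:balls}, are standard in the theory of the Cauchy--Leray integral; see Lanzani and Stein \cite{LS}. We prove what we need of them. Our contribution to the main theorem is the observation that the elementary Lemma~\ref{L:basic} can replace all the geometric estimates listed above. For the fluctuations we use Hoeffding's decomposition \cite{Ho} and adapt Chatterjee's treatment of unions of balls \cite[Proposition 3.3]{Ch}. No result proved in \cite{AGY} is used.

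\section{Limit theorems for random polyhedra}\label{S:results}

\subsection{Domains and induced polyhedra}

Let $d\ge2$, and let $(a,b)=\sum_j a_j\overline{b_j}$ be the Hermitian product on $\C^d$. Let $D=\{\rho<0\}$ be a bounded domain with a $C^2$ defining function $\rho$. We write $\lambda$ for Lebesgue measure, $\sigma$ for surface measure on $bD$, and $N(w)$ for the inner unit normal at $w\in bD$. The map $N$ is Lipschitz. The complex tangent space at $w$ is $H_w=\{v:(v,N(w))=0\}$, and
\[
\ell(z,w):=|(z-w,N(w))|=\dist(z,w+H_w).
\]
This is the quantity $|L(z,w)|$ of \cite{AGY}.

Throughout, $D$ is \emph{strongly $\C$-convex}: the real Hessian of $\rho$ at each $w\in bD$ is positive definite on $H_w$. We use two textbook facts.

\begin{itemize}
\item[(F1)] The hyperplane $w+H_w$ meets $\overline D$ only at $w$; see \cite[Section 2.5]{APS}. This is the usual global form of strong $\C$-convexity, and is also the starting point of \cite{AGY}.
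\item[(F2)] For some $t_0>0$, the map $(\zt,t)\mapsto z=\zt+tN(\zt)$ is a $C^1$ diffeomorphism of $bD\times(0,t_0)$ onto $\{z\in D:\dist(z,bD)<t_0\}$, and $\dist(z,bD)=t$. Its Jacobian tends to $1$, uniformly in $\zt$, as $t\to0$. This is the tubular neighborhood theorem, valid for every bounded $C^2$ domain; see \cite[Section 14.6]{GT}.
\end{itemize}

Fix a probability density $f$ on $bD$ with $\inf f>0$, and put $\mu=f\sigma$. Let $\varphi_n$ be either a Poisson process with intensity $n\mu$, or a binomial process of $n$ independent points with law $\mu$. In both cases
\begin{equation}\label{E:void}
\BP(\varphi_n\cap S=\emptyset)\le e^{-n\mu(S)}\qquad\text{for every Borel set }S\subset bD.
\end{equation}

Fix a continuous function $g:bD\to(0,\infty)$ and numbers $\de_n>0$, and put $M=\max g$. The \emph{induced polyhedron} $P_n$ is the union of those components of
\[
\{z\in\C^d:\ \ell(z,w)>g(w)\de_n\ \text{ for all }w\in\varphi_n\}
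\]
that meet $D$. A point of this set that lies in $D$ belongs to such a component. Hence
\[
D\setminus P_n=\bigcup_{w\in\varphi_n}\cut(w),\qquad\text{where}\quad
\cut(w):=\{z\in D:\ell(z,w)\le g(w)\de_n\}.
\]
Let $V_n=\lambda(D\setminus P_n)$. The error $\de_V(D,P_n)$ of \cite{AGY}, which we call $\Delta_n$, equals $V_n$ if $P_n\subset D$ and equals $\lambda(D)$ otherwise. Thus
\begin{equation}\label{E:penalty}
0\le\Delta_n-V_n\le\lambda(D)\,\one[P_n\not\subset D].
\end{equation}
We write $\pi_n=\BP(P_n\not\subset D)$.

\subsection{Main results}

Each theorem holds for both choices of $\varphi_n$.

\begin{theorem}[\bf Convergence in probability and in $L^1$]\label{T:main}
Suppose that $\de_n\to0$ and $n\de_n^d\to\infty$. Then
\begin{equation}\label{E:L1}
\BE\left|\frac{V_n}{\de_n}-\int_{bD}g\,d\sigma\right|\longrightarrow0.
\end{equation}
Consequently, $\Delta_n/\de_n\to\int_{bD}g\,d\sigma$ in probability if $\pi_n\to0$, and in $L^1$ if $\pi_n=o(\de_n)$.
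\end{theorem}

Taking $\de_n=(\log n/n)^{1/d}$ gives the main theorem of \cite{AGY}, namely their Theorem 2.3, and also the $L^1$ statement in their Theorem 2.4. There $f$ is moreover bounded and $g$ is H\"older continuous.

For the fluctuations we keep the hypotheses of \cite{AGY}:
\begin{itemize}
\item[(A)] $f$ is bounded, $g$ is $\alpha$-H\"older for some $\alpha\in(0,1]$, $\de_n=(\log n/n)^{1/d}$, and $\pi_n=O(n^{-1-2/d-\theta})$ for some $\theta>0$.
\end{itemize}

\begin{theorem}[\bf Order of the variance]\label{T:var}
Under \textup{(A)}, for all large $n$,
\[
\Var\Delta_n\asymp n^{-1-2/d}(\log n)^{-2\gamma},\qquad\text{where }\gamma=\frac1{d(2d-1)}.
\]
\end{theorem}

Write $\sd W=\sqrt{\Var W}$ and $\widehat W=(W-\BE W)/\sd W$. Let $Z$ be standard normal, and let $d_W(X,Y)$ be the supremum of $|\BE h(X)-\BE h(Y)|$ over all $1$-Lipschitz functions $h$.

\begin{theorem}[\bf Central limit theorem]\label{T:clt}
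Under \textup{(A)}, for all large $n$,
\[
d_W(\widehat\Delta_n,Z)\le C\,(\log n)^{5+4/(2d-1)}\,n^{-\min\{\theta,1\}/2}.
\]
\end{theorem}

\subsection{Remarks}

\noindent\emph{Comparison of the bounds.}
The lower and upper variance bounds in \cite[Theorem 2.4]{AGY} carry the factors $(\log n)^{-2-2/d}$ and $(\log n)^{2+2/d}$, and the lower one is proved only for the Poisson process. The bound in \cite[Theorem 2.5]{AGY} carries $(\log n)^{6+6/d}$, and is conditional in the binomial case. Theorems~\ref{T:var} and~\ref{T:clt} imply these results and remove that condition. All such bounds must be read for large $n$, since $\Delta_n$ is constant as long as $\de_n\min g$ exceeds the diameter of $D$.

\smallskip
\noindent\emph{The containment hypothesis.}
As in \cite{AGY}, the decay of $\pi_n$ is a hypothesis of the theorems. By \cite[Proposition 2.6]{AGY}, it holds when $\min g$ is large enough. We do not reprove that proposition, and we do not address their conjecture on the optimal $g$.

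\section{Geometric estimates}\label{S:geom}

\subsection{Distance to the complex tangent hyperplanes}

\begin{lemma}\label{L:basic}
Let $w,\zt\in bD$.
\begin{itemize}
\item[(a)] $\ell(z,w)\ge\dist(z,bD)$ for all $z\in D$.
\item[(b)] $|\ell(z,w)-\ell(\zt,w)|\le|z-\zt|$ for all $z\in\C^d$.
\item[(c)] $\sigma\{w\in bD:\ell(\zt,w)\le r\}\ge cr^d$ for all small $r>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $\ell(z,w)$ is the distance from $z$ to the set $w+H_w$, which is disjoint from $D$ by (F1). This gives (a) and (b).

For (c), choose unitary coordinates in which $\zt=0$ and $N(0)=(0,\dots,0,i)$, and write $w=(w',x+iy)\in\C^{d-1}\times\C$. In a neighborhood of $0$ whose size does not depend on $\zt$, the boundary is a graph $y=\psi(w',x)$ with $|\nabla\psi|\le1$ and $|\psi|\le C(|w'|^2+x^2)$. On this graph,
\begin{equation}\label{E:box}
\ell(0,w)\le|(w,N(0))|+|w|\,|N(w)-N(0)|\le|x|+C(|w'|^2+x^2).
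\end{equation}
So $\ell(0,w)\le Cr$ on the part of the graph over the box $\{|w'|\le\sqrt r,\ |x|\le r\}$. The area of that part is at least the volume of the box, which is $cr^d$. Now replace $r$ by $r/C$.
\end{proof}

This is all the geometry that Theorem~\ref{T:main} requires.

\subsection{Visibility regions at the scale of the fluctuations}\label{SS:fine}

In this subsection (A) holds and $n$ is large. Put
\[
\de=\de_n,\qquad m=d-\tfrac12,\qquad \eps=\de(\log n)^{-1/m},
\qquad\text{so that}\quad n\de^{1/2}\eps^m=1.
\]
For $\zt,w\in bD$ let $A=A(\zt,w)=(\zt-w,N(w))$, so that $|A|=\ell(\zt,w)$. Taylor's formula gives, uniformly,
\[
|\nabla\rho(w)|\rea A=\tfrac12\operatorname{Hess}_w\rho\,(\zt-w,\zt-w)+o(|\zt-w|^2).
\]
The vector $\zt-w-AN(w)$ lies in $H_w$, where the Hessian is positive definite. Therefore
\begin{equation}\label{E:taylor}
c|\zt-w|^2-C|A|^2\le\rea A\le C|\zt-w|^2
\end{equation}
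when $|\zt-w|$ is small. For the other pairs, $|A|$ is bounded below by (F1) and compactness, so \eqref{E:taylor} holds for them too after enlarging $C$. In particular,
\begin{equation}\label{E:quad}
|\zt-w|^2\le C\ell(\zt,w).
\end{equation}
Define
\[
Q(\zt,w)=|\zt-w|^2+\de^{-1}\ell(\zt,w)^2,\qquad B(\zt,s)=\{w\in bD:Q(\zt,w)\le s\}.
\]

\begin{lemma}\label{L:balls}
Let $\zt,\xi,w\in bD$.
\begin{itemize}
\item[(a)] $Q(\zt,\xi)\le C\big(Q(\zt,w)+Q(\xi,w)\big)$. In particular, $Q(\zt,\xi)\le CQ(\xi,\zt)$.
\item[(b)] Fix $K>0$. If $0<s\le K\de$, then $\sigma(B(\zt,s))\asymp\de^{1/2}s^m=n^{-1}(s/\eps)^m$, with constants depending on $K$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $A(\zt,\xi)=A(\zt,w)-A(\xi,w)+(\zt-\xi,N(\xi)-N(w))$. The last term has modulus at most $C(|\zt-w|^2+|\xi-w|^2)$. So \eqref{E:quad} gives $\ell(\zt,\xi)\le C(\ell(\zt,w)+\ell(\xi,w))$, and (a) follows.

For (b), use the coordinates of Lemma~\ref{L:basic}(c). If $w\in B(0,s)$, then $|w'|\le\sqrt s$, and $|x|\le\ell(w,0)\le C\sqrt{\de s}$ by (a). Conversely, by \eqref{E:box} and $s\le K\de$, the graph over $\{|w'|\le\sqrt s,\ |x|\le\sqrt{\de s}\}$ lies in $B(0,Cs)$. Both boxes have volume $\asymp s^{d-1}\sqrt{\de s}$, and rescaling $s$ gives the claim.
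\end{proof}

By Lemma~\ref{L:basic}(a), all cuts lie in $\Omega=\{\zt+tN(\zt):\zt\in bD,\ 0<t\le M\de\}$. For $z=\zt+tN(\zt)\in\Omega$, define the \emph{visibility region} and the \emph{slack}
\[
G(z)=\{w\in bD:z\in\cut(w)\},\qquad s(z)=g(\zt)\de+\eps-t.
\]

\begin{lemma}\label{L:vis}
Let $z=\zt+tN(\zt)\in\Omega$ and $s=s(z)$. If $s\le0$, then $G(z)=\emptyset$. If $s>0$, then $G(z)\subset B(\zt,Cs)$. If $s\ge2\eps$, then $G(z)\supset B(\zt,cs)$.
\end{lemma}

\begin{proof}
Put $h=|\zt-w|$ and $A=A(\zt,w)$, and note that $t+s\asymp\de$. If $w\in G(z)$, then $|A|\le2M\de$ by Lemma~\ref{L:basic}(b), so $h^2\le C\de$ by \eqref{E:quad}. The same bound holds on $B(\zt,s)$. We may therefore assume that $h^2\le C\de$.

Since $(z-w,N(w))=A+t+t(N(\zt)-N(w),N(w))$, we have
\begin{equation}\label{E:err}
\big|\ell(z,w)-|A+t|\big|+\de\,|g(w)-g(\zt)|\le C\de^{1+\alpha/2}\le\eps/2.
\end{equation}
Also, by \eqref{E:taylor} and because $t$ is small,
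\begin{equation}\label{E:square}
|A+t|^2-t^2=2t\rea A+|A|^2\asymp th^2+|A|^2.
\end{equation}

Let $w\in G(z)$. Then $|A+t|<t+s$ by \eqref{E:err}. So \eqref{E:square} gives $s>0$ and $th^2+|A|^2\le C\de s$. Adding $sh^2\le C\de s$ and dividing by $t+s\asymp\de$, we get $Q(\zt,w)\le Cs$.

Conversely, let $s\ge2\eps$ and $Q(\zt,w)\le as$, where $a$ is a small constant. By \eqref{E:square},
\[
|A+t|^2-t^2\le Ca\de s\le s(t+s)/16\le(t+s/4)^2-t^2.
\]
Thus $|A+t|\le t+s/4\le g(\zt)\de-\eps/2$, and $w\in G(z)$ by \eqref{E:err}.
\end{proof}

In particular, $z\in\cut(w)$ implies $Q(\zt,w)\le C\de$. Lemma~\ref{L:balls} and (F2) then give, for every $w\in bD$,
\begin{equation}\label{E:cuts}
\lambda(\cut(w))\le C\de^{d+1},\qquad
\mu\{\xi\in bD:\cut(\xi)\cap\cut(w)\ne\emptyset\}\le C\de^d.
\end{equation}

\section{Proofs of the limit theorems}\label{S:proofs}

\subsection{Theorem~\ref{T:main}: convergence in probability and in $L^1$}\label{SS:main}

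\begin{proof}
For $\zt\in bD$ and $0<t\le M$, put
\[
z_n=\zt+t\de_nN(\zt),\qquad I_n(\zt,t)=\one[z_n\notin P_n].
\]
By Lemma~\ref{L:basic}(a), every cut lies within distance $M\de_n$ of $bD$. So (F2) gives
\[
\frac{V_n}{\de_n}=\int_{bD}\int_0^M I_n(\zt,t)\,dt\,d\sigma(\zt)+o(1),
\]
where the error is bounded by a deterministic null sequence. Since $g(\zt)=\int_0^M\one[t<g(\zt)]\,dt$, Fubini's theorem yields
\[
\BE\left|\frac{V_n}{\de_n}-\int_{bD}g\,d\sigma\right|
\le\int_{bD}\int_0^M\BP\big(I_n(\zt,t)\ne\one[t<g(\zt)]\big)\,dt\,d\sigma(\zt)+o(1).
\]
By bounded convergence, it is enough to show that the integrand tends to $0$ at each fixed $(\zt,t)$ with $t\ne g(\zt)$.

Put $a=|g(\zt)-t|/2$. By (F1), the continuous function $\ell(\zt,\cdot)$ on the compact set $bD$ vanishes only at $\zt$. Hence, for all large $n$,
\begin{equation}\label{E:local}
\ell(\zt,w)\le2M\de_n\quad\Longrightarrow\quad|g(w)-g(\zt)|<a.
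\end{equation}

\smallskip
\noindent\emph{Case 1: $t>g(\zt)$.} Suppose that $z_n\in\cut(w)$ for some $w\in bD$. By Lemma~\ref{L:basic}(b), $\ell(\zt,w)\le g(w)\de_n+t\de_n\le2M\de_n$. So $g(w)<t$ by \eqref{E:local}. But Lemma~\ref{L:basic}(a) gives $t\de_n\le\ell(z_n,w)\le g(w)\de_n$, a contradiction. Thus $I_n(\zt,t)=0$ for all large $n$.

\smallskip
\noindent\emph{Case 2: $t<g(\zt)$.} If $\ell(\zt,w)\le a\de_n$, then Lemma~\ref{L:basic}(b) and \eqref{E:local} give
\[
\ell(z_n,w)\le(t+a)\de_n=(g(\zt)-a)\de_n<g(w)\de_n,
\]
so $z_n\in\cut(w)$. By Lemma~\ref{L:basic}(c), these $w$ form a set of $\mu$-measure at least $c(a\de_n)^d$. Therefore \eqref{E:void} gives
\[
\BP(I_n(\zt,t)=0)\le\exp(-ca^dn\de_n^d)\longrightarrow0.
\]

This proves \eqref{E:L1}. Finally, \eqref{E:penalty} shows that $\BP(\Delta_n\ne V_n)\le\pi_n$ and $\BE|\Delta_n-V_n|\le\lambda(D)\pi_n$, which gives the two statements about $\Delta_n$.
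\end{proof}

\subsection{Theorem~\ref{T:var}: the variance}

We use the notation of Section~\ref{SS:fine}. To treat both processes at once, write $\varphi_n=X_1\cup\dots\cup X_n$ with $X_i$ independent and identically distributed. In the binomial case $X_i$ is a single point with law $\mu$. In the Poisson case it is a Poisson process with intensity $\mu$. For a finite set $x\subset bD$, let $U(x)=\bigcup_{w\in x}\cut(w)$. Then $V_n=\lambda\big(\bigcup_iU(X_i)\big)$.

\begin{proof}
For $z,z'\in\Omega$, let $p=\mu(G(z))$, $p'=\mu(G(z'))$ and $q=\mu(G(z)\cap G(z'))$. Primes will always refer to $z'$. Let $\chi_i(z)=\one[z\notin U(X_i)]$, let $u=\BE\chi_1(z)$, and let $k$ be the covariance of $\chi_1(z)$ and $\chi_1(z')$. Then
\begin{align*}
u&=1-p,& k&=q-pp'&&\text{(binomial)},\\
u&=e^{-p},& k&=e^{-p-p'}(e^q-1)&&\text{(Poisson)}.
\end{align*}
Since $\lambda(\Omega)-V_n=\int_\Omega\prod_i\chi_i\,d\lambda$, Fubini's theorem gives
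\begin{equation}\label{E:var}
\Var V_n=\iint_{\Omega^2}\big[(uu'+k)^n-(uu')^n\big]\,d\lambda\,d\lambda'.
\end{equation}
We show that $\Var V_n\asymp\eps^2/n$, which equals $n^{-1-2/d}(\log n)^{-2\gamma}$.

\smallskip
\noindent\emph{Step 1. Upper bound.} Note that $uu'+k=\BE[\chi_1(z)\chi_1(z')]\in[0,u]$. So the integrand in \eqref{E:var} is at most $0$ if $q=0$, and is always at most $u^n\le e^{-np}$. By symmetry, at the cost of a factor $2$, we need only consider pairs with $q>0$ and $s'\le s$, where $s=s(z)$ and $s'=s(z')$.

For such a pair, Lemmas~\ref{L:balls}(a) and~\ref{L:vis} give $0<s'\le s$ and $\zt'\in B(\zt,Cs)$. For fixed $z$, these $z'$ fill a volume of at most $Cs\,n^{-1}(s/\eps)^m$. Moreover $np\ge c(s/\eps)^m$ when $s\ge2\eps$, by Lemmas~\ref{L:balls}(b) and~\ref{L:vis}. Hence $e^{-np}\le Ce^{-c(s/\eps)^m}$ for all $s>0$, and
\[
\Var V_n\le\frac Cn\int_0^\infty s\,(s/\eps)^m e^{-c(s/\eps)^m}\,ds\le\frac{C\eps^2}n.
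\]

\smallskip
\noindent\emph{Step 2. Lower bound.} Expand \eqref{E:var} by the binomial theorem. For $1\le j\le n$, independence gives
\[
\iint_{\Omega^2}k^j(uu')^{n-j}\,d\lambda\,d\lambda'
=\BE\Big(\int_\Omega u^{n-j}\prod_{i=1}^j(\chi_i-u)\,d\lambda\Big)^2\ge0.
\]
So we may keep only the term $j=2$, whose integrand is nonnegative:
\[
\Var V_n\ge\binom n2\iint_{\Omega^2}k^2(uu')^{n-2}\,d\lambda\,d\lambda'.
\]
Restrict the integral to pairs with $s,s'\in[2\eps,3\eps]$ and $\zt'\in B(\zt,a\eps)$, where $a$ is a small constant. By Lemma~\ref{L:balls}(b), these pairs have measure at least $c\eps^2/n$. For each of them, Lemmas~\ref{L:balls}(a) and~\ref{L:vis} give $B(\zt,a\eps)\subset G(z)\cap G(z')$, so $q\ge c/n$. Lemmas~\ref{L:balls}(b) and~\ref{L:vis} also give $p,p'\le C/n$. Thus $k\ge c/n$ and $(uu')^{n-2}\ge c$, and it follows that $\Var V_n\ge c\eps^2/n$.

\smallskip
\noindent\emph{Step 3. The penalty.} By \eqref{E:penalty} and (A),
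\begin{equation}\label{E:transfer}
\frac{\sd(\Delta_n-V_n)}{\sd V_n}\le\frac{\lambda(D)\sqrt{\pi_n}}{\sd V_n}\le Cn^{-\theta/2}(\log n)^\gamma\longrightarrow0.
\end{equation}
The triangle inequality in $L^2$ now gives $\sd\Delta_n/\sd V_n\to1$.
\end{proof}

\subsection{Theorem~\ref{T:clt}: normal approximation}

\begin{proof}
We apply Theorem~\ref{T:chatterjee} to $F(x_1,\dots,x_n)=\lambda\big(\bigcup_iU(x_i)\big)$, declaring $x\sim y$ when $U(x)\cap U(y)\ne\emptyset$. If $U(x_i)\cup U(x_i')$ and $U(x_j)\cup U(x_j')$ are disjoint, then each point of $D$ is affected by at most one of the two replacements. So \eqref{E:inter} holds.

By \eqref{E:cuts}, $R_j\le C\de^{d+1}(\#X_j+\#X_j')$. Each $\#X_j$ is either $1$ or Poisson with mean $1$, and so has an exponential moment. Hence
\[
\|R_j\|_3\le C\de^{d+1},\qquad\|\max_jR_j\|_8\le C\de^{d+1}\log n.
\]
Given $X_1$, the variable $Y-1$ is binomial. By \eqref{E:cuts}, its conditional mean is at most $Cn\de^d\,\#X_1=C\,\#X_1\log n$. Thus $\|Y\|_4\le C\log n$. Finally, $\sd V_n\asymp\eps/\sqrt n$ gives $\de^{d+1}/\sd V_n\asymp n^{-1/2}(\log n)^{1+1/m}$. Substituting these bounds, we obtain
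\[
d_W(\widehat V_n,Z)\le Cn^{-1/2}\big[(\log n)^{5+2/m}+(\log n)^{3+3/m}\big]\le Cn^{-1/2}(\log n)^{5+2/m}.
\]

In any normed space, $\big\|x/\|x\|-y/\|y\|\big\|\le2\|x-y\|/\|y\|$. Applying this in $L^2$ and using \eqref{E:transfer}, we get
\[
d_W(\widehat\Delta_n,\widehat V_n)\le\|\widehat\Delta_n-\widehat V_n\|_2\le Cn^{-\theta/2}(\log n)^\gamma.
\]
Since $2/m=4/(2d-1)$ and $\gamma<1$, adding the two estimates completes the proof.
\end{proof}

\appendix

\section{Background on normal approximation}

The following is the case of \cite[Theorem 2.5]{Ch} in which the interaction graph comes from a relation between pairs. It is used only for Theorem~\ref{T:clt}. For $x,x'\in\mathcal X^n$, let $x^i$ be $x$ with $x_i$ replaced by $x_i'$, and let $x^{ij}$ be $x$ with both the $i$th and the $j$th entries so replaced.

\begin{theorem}[Chatterjee]\label{T:chatterjee}
Let $\sim$ be a measurable symmetric relation on a measurable space $\mathcal X$, and let $F:\mathcal X^n\to\R$ be measurable. Suppose that
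\begin{equation}\label{E:inter}
F(x)-F(x^i)-F(x^j)+F(x^{ij})=0
\end{equation}
whenever $i\ne j$ and neither of $x_i,x_i'$ is related to either of $x_j,x_j'$. Let $X_1,\dots,X_{n+4},X_1',\dots,X_n'$ be independent and identically distributed in $\mathcal X$. Put $X=(X_1,\dots,X_n)$ and $W=F(X)$, and suppose that $0<\Var W<\infty$. Set
\[
R_j=|F(X)-F(X^j)|,\qquad Y=1+\#\{2\le j\le n+4:X_j\sim X_1\}.
\]
Then, with a universal constant $C$,
\[
d_W(\widehat W,Z)\le\frac{C\sqrt n\,\|\max_jR_j\|_8^2\,\|Y\|_4}{\Var W}
+\frac{1}{2(\Var W)^{3/2}}\sum_{j=1}^n\|R_j\|_3^3.
\]
\end{theorem}

\end{document}
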